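\documentclass[a4paper,leqno]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Conv}{CONVENTION}
\newtheorem{Rk}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Oo}{\mathcal O}
\newcommand{\sT}{\mathsf T}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sR}{\mathsf R}
\newcommand{\bp}{\mathbf p}

\title{\bf\large EVERY NONSINGULAR VECTOR FIELD IN DIMENSION AT LEAST FOUR IS A HARMONIC MAP FOR SOME RIEMANNIAN METRIC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a nowhere vanishing vector field on a closed manifold $M$ of dimension $n\geq 4$. We prove that there is a smooth Riemannian metric $g$ for which $V$ has unit length and defines a harmonic map from $(M,g)$ to the unit tangent bundle. The latter may carry the Sasaki metric or any prescribed Riemannian $g$-natural metric, and $g$ can be taken uniformly close to any metric in which $V$ has unit length. In particular, the Euler characteristic is the only topological obstruction to the existence of such harmonic maps. For harmonic unit vector fields, the same result holds exactly when $n\geq 3$. We also determine the $g$-natural metrics for which these statements remain true with the whole tangent bundle as target.
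\end{abstract}

\section{Introduction}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n$. A vector field $V$ is a map from $M$ to $TM$, and it has an energy as soon as a metric is chosen on $TM$. For the {\em Sasaki metric} $g^s$, Nouhaud \cite{N} and Ishihara \cite{I} showed that this map is harmonic only when $V$ is parallel. Two ways out of this rigidity have been explored.

The first one is to take the unit tangent bundle $T_1M$ as target. The critical points of the energy among unit vector fields are called {\em harmonic unit vector fields} \cite{Wi}, \cite{Wo}. Han and Yim \cite{HY} proved that $V:(M,g)\to(T_1M,g^s)$ is a harmonic map if and only if
\begin{equation}\label{HY}
\bar\Delta V=|\nabla V|^2V\qquad\text{and}\qquad \tr[R(\nabla_\cdot V,V)\cdot]=0,
\end{equation}
where $\bar\Delta$ is the rough Laplacian. The first equation alone describes harmonic unit vector fields. The second way is to change the metric of the target. Abbassi, Calvaruso and Perrone \cite{ACP}, \cite{ACP2} asked when a vector field is a harmonic map for an arbitrary {\em Riemannian $g$-natural metric} $G$. They computed the equations, and found solutions among Killing and Reeb vector fields.

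For a given $g$, the system (\ref{HY}) is overdetermined, and its known solutions come from special geometries, such as homogeneous and contact metric manifolds (see \cite{DP}). In nonzero constant curvature it forces the flow of $V$ to be geodesic and volume preserving. On $S^3$ it leaves only the Hopf vector fields \cite{HY}, and on hyperbolic three-space it has no solution \cite{P}. Recent classification results, again under geometric hypotheses, can be found in \cite{HS}. This leads to the following questions:

\medskip
1) {\em Which closed manifolds carry, for some metric, a unit vector field defining a harmonic map?}

\medskip
2) {\em Which flows occur in this way?}

\medskip\noindent
We answer both of them for $n\geq4$ and for every $G$: {\em all nonsingular flows occur, and so do all manifolds with zero Euler characteristic} (Theorem \ref{main} and Corollary \ref{euler}). The metrics we obtain are smooth, and they are $C^0$-dense among those in which the field has unit length. For the target $(TM,G)$, the same holds if and only if three explicit numbers attached to $G$ vanish (Theorem \ref{TM}).

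The closest earlier result is the theorem of Eells and Ferreira \cite{EF}: in dimension at least three, every homotopy class of maps into a fixed closed target contains a harmonic map for some metric on the domain. It does not apply here, because the target changes with $g$, and the map is a section prescribed in advance. The analogous questions for harmonic one-forms and for geodesic flows were answered by Calabi \cite{C} and Sullivan \cite{S}, and in both cases there are dynamical obstructions.

We regard (\ref{HY}) as a system for $g$, and solve it by adding rapid oscillations to the metric. Oscillations whose quadratic effect absorbs an error, and smoothing inside an iteration, are due to Nash \cite{N1}, \cite{N2}. The loops of Section 4 are in the spirit of Gromov's convex integration \cite{G}, and the repeated adjustment of amplitudes in Section 6 is K\"all\'en's idea \cite{K}. High-frequency metrics have been used for the Einstein constraint equations \cite{T} and for scalar curvature \cite{Wa}, \cite{LF}, with expansions of arbitrary order in \cite{LF}. A difficulty specific to our problem is that the second equation in (\ref{HY}) degenerates where $\nabla V=0$, so that one cannot perturb from a flat model.

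The paper is arranged as follows. In Section 2 we write the harmonicity conditions in divergence form. In Section 3 we compute the averaged effect of a plane wave on them. Approximate solutions are built in Section 4, the averaged equation is solved in Section 5, and Section 6 passes to exact solutions. Section 7 contains the applications.

\section{Basic formulae on harmonic vector fields}

\begin{Conv}
All objects are smooth, and $M$ is closed and connected. We use $g=\langle\cdot,\cdot\rangle$ to identify vectors with covectors, and symmetric endomorphisms with bilinear forms. The adjoint of $A$ is $A^*$, and $(u\otimes v)X=\langle v,X\rangle u$.
\end{Conv}

A $g$-natural metric on $TM$ is determined by six functions $\alpha_i,\beta_i$ on $[0,\infty)$ (see \cite{ACP}). On horizontal and vertical lifts at $u\in TM$, it is given by
\begin{align*}
G(X^h,Y^h)&=(\alpha_1+\alpha_3)\langle X,Y\rangle+(\beta_1+\beta_3)\langle X,u\rangle\langle Y,u\rangle,\\
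G(X^h,Y^v)&=\alpha_2\langle X,Y\rangle+\beta_2\langle X,u\rangle\langle Y,u\rangle,\\
G(X^v,Y^v)&=\alpha_1\langle X,Y\rangle+\beta_1\langle X,u\rangle\langle Y,u\rangle,
\end{align*}
the functions being evaluated at $|u|^2$. Positivity of $G$ is a condition on these functions alone, and it implies $\alpha_1>0$. We fix six such functions, and denote by $G$ the metric they define on $TM$, or on $T_1M$, for whichever $g$ is under consideration. For the Sasaki metric, $\alpha_1=1$ and the other five functions vanish.

Since $V_*X=X^h+(\nabla_XV)^v$, the energy density of a vector field of length $r$ satisfies
\begin{equation}\label{dens}
2e(V)=f(r^2)+2\alpha_2\dv V+\beta_2V(r^2)+\alpha_1|\nabla V|^2+\tfrac14\beta_1|d(r^2)|^2,
\end{equation}
where $f(t)=n(\alpha_1+\alpha_3)(t)+t(\beta_1+\beta_3)(t)$. We put
\begin{gather*}
b=\frac{\alpha_2(1)}{\alpha_1(1)},\qquad d=\frac{(\beta_1+\beta_3)(1)}{\alpha_1(1)},\\
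k_1=(\alpha_1+\alpha_1')(1),\qquad k_2=(2\alpha_2'-\beta_2)(1),\qquad k_3=f'(1).
\end{gather*}
For a unit vector field $V$, let
$$A=\nabla V,\qquad P=A^*A+b(A+A^*)+d\,V\otimes V,\qquad T=P-\tfrac12(\tr P)I.$$
Then $V^*G=(\alpha_1+\alpha_3)(1)g+\alpha_1(1)P$. So the stress-energy tensor $V^*G-e(V)g$ of \cite{BE} equals $\alpha_1(1)T$, up to a constant multiple of $g$.

Every vector field along the map $V$ has the form $X^v+V_*Y+\varphi V^v$ with $X\perp V$, and it is tangent to $T_1M$ exactly when $\varphi=0$. By (\ref{dens}) and the preceding observation, the first variations of the energy in these three directions are the integrals of
$$-\alpha_1(1)\langle\dv A,X\rangle,\qquad -\alpha_1(1)(\dv T)(Y),\qquad \varphi\,(k_1|A|^2+k_2\dv V+k_3),$$
where $\dv A=-\bar\Delta V$. Let $\Q=TM/\mathbb RV$, and consider the section
$$\E(g)=(\E_1(g),\E_2(g))=(\dv A \bmod V,\ \dv T)$$
of $\Q\oplus T^*M$. We have obtained the following form of the equations of \cite{HY}, \cite{ACP} and \cite{ACP2}.

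\begin{Pro}\label{eqs}
A unit vector field $V$ is a harmonic unit vector field if and only if $\E_1(g)=0$. It is a harmonic map into $(T_1M,G)$ if and only if $\E(g)=0$. It is critical among all vector fields, respectively a harmonic map into $(TM,G)$, if and only if in addition
\begin{equation}\label{scalar}
k_1|\nabla V|^2+k_2\dv V+k_3=0.
\end{equation}
\end{Pro}

For a constant $R>0$, the substitution
\begin{equation}\label{scale}
(g,V,b,d)\longmapsto(R^2g,\ V/R,\ b/R,\ d/R^2)
\end{equation}
divides the endomorphisms $A$ and $T$ by $R$ and $R^2$. Hence it preserves each of the equations $\E_1=0$ and $\E_2=0$.

\section{Plane waves and their averaged effect}

Let $h$ be a small symmetric tensor with $h(V,V)=0$, and let primes refer to $g'=g+h$. With $\nabla$ the connection of $g$, put
$$J=\frac{dv_{g'}}{dv_g},\qquad C^k_{ij}=\tfrac12g'^{kl}(\nabla_ih_{jl}+\nabla_jh_{il}-\nabla_lh_{ij}).$$
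Then $A'=A+C(\cdot,V)$, and
\begin{align*}
J\,\E_1(g')^i&=\nabla_j(Jg'^{jl}A'^{\,i}_l)+JC^i_{jk}g'^{jl}A'^{\,k}_l \mod V,\\
J\,\E_2(g')_i&=\nabla_j(JT'^{\,j}_i)-JC^k_{ji}T'^{\,j}_k .
\end{align*}
Therefore
\begin{equation}\label{expand}
J\,\E(g+h)=\E(g)+\mathcal Lh+\dv F(h,\nabla h)+\tilde F(h,\nabla h).
\end{equation}
Here $\mathcal L$ is linear of second order. The functions $F,\tilde F$ are smooth in $(g,A,b,d,h)$, polynomial in $\nabla h$, and vanish to second order at $(h,\nabla h)=(0,0)$.

We now work at one point, and substitute $h=0$, $\nabla_ih_{jk}=\xi_iH_{jk}$, where $H(V,V)=0$. Write $\xi=\xi_0V+\zeta$ with $\zeta\perp V$. The first order changes of $A$ and $T$ are
\begin{align*}
B&=\tfrac12(\xi_0H+HV\otimes\xi-\xi\otimes HV),\\
\dot T&=(A+bI)^*B+B^*(A+bI)-\langle A+bI,B\rangle I.
\end{align*}
So the principal symbol of $\mathcal L$ is $\sigma(\xi)H=(B\xi,\dot T\xi)$. The quadratic parts of $F$ and $\tilde F$ are $(0,\sT)$ and $(\sX,\sY)$, where
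\begin{equation}\label{quad}
\begin{gathered}
\sT=B^*B-\tfrac12|B|^2I,\qquad \sY=-\tfrac12\langle H,\dot T\rangle\,\xi,\\
\sX=\tfrac12\xi_0\big(H^2\xi-\tfrac12|H|^2\xi\big)\mod V .
\end{gathered}
\end{equation}
We write $\Theta(\xi,H)=(\sT,\sX,\sY)$ and $\pi(\sT,\sX,\sY)=(\sT,\sX,\sY(V))$. Both $\sigma$ and $\Theta$ depend smoothly on the triple $z=(g,A,b)$, which we call a {\em jet}. A {\em wave} is a pair $(\xi,H)$ such that $\sigma(\xi)$ is onto and $\sigma(\xi)H=0$.

Suppose that $b=0$, and that $A=S$ is a symmetric endomorphism of $V^\perp$, extended by $SV=0$. We consider two conditions on $S$:

\medskip
(A) {\em $(-g,0,0)$ is an interior point of the convex cone generated by the vectors $\pi\Theta(\xi,H)$ of all waves.}

\smallskip
(B) {\em The vectors $\Theta(\xi,H)$ of all waves span the space of all triples $(\sT,\sX,\sY)$.}

\medskip\noindent
They depend only on the eigenvalues of $S$ on $V^\perp$, and are unchanged when $S$ is multiplied by a positive number. They are open, since each is witnessed by finitely many waves, and the kernel of a surjective map varies continuously.

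Assume $|\xi|=1$ and $\xi_0\neq0$. We can write, in a unique way,
$$\xi_0H=2p+v\otimes\xi+\xi\otimes v,\qquad p=p^*,\quad pV=0,\quad v=HV\perp V.$$
Then $B=p+v\otimes\xi$, and
\begin{equation}\label{symbol}
B\xi=p\xi+v,\qquad \dot T\xi=SB\xi+pS\zeta-\langle S,p\rangle\xi .
\end{equation}
Thus the kernel of $\sigma(\xi)$ is described by
\begin{equation}\label{kernel}
pS\zeta=0,\qquad\langle S,p\rangle=0,\qquad v=-p\xi .
\end{equation}
On it, $B=p\Pi$ with $\Pi=I-\xi\otimes\xi$. Put $D=BB^*=p\Pi p$. From $\xi_0H=B+B^*$ we get
$$\xi_0^2H^2\xi=2D\xi-\langle D\xi,\xi\rangle\xi,\qquad \tfrac12\xi_0^2|H|^2=2\tr D-\langle D\xi,\xi\rangle .$$
Moreover $\langle S,B\rangle=0$ and $\dot T\xi=0$, so $\xi_0\langle H,\dot T\rangle=2\langle p,\dot T\rangle=4\langle S,D\rangle$. Hence (\ref{quad}) becomes
\begin{equation}\label{XY}
\sX=\xi_0^{-1}(D-\tr D)\zeta,\qquad \sY=-2\xi_0^{-1}\langle S,D\rangle\,\xi .
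\end{equation}
These formulae lead to the following

\begin{Lem}\label{alg}
Let $n\geq4$, $S\neq0$ and $\tr S^3=0$. Then $S$ satisfies {\rm(A)}. If its eigenvalues are nonzero and have distinct absolute values, it also satisfies {\rm(B)}.
\end{Lem}

\noindent{\bf Proof.} Let $\lambda_1\geq\dots\geq\lambda_{n-1}$ be the eigenvalues, with orthonormal eigenvectors $e_i$. We have $\lambda_1>0>\lambda_{n-1}$.

We first claim that $\sigma(\xi)$ is onto if $\xi_0\neq0$ and $S(\zeta,\zeta)\neq0$. Put $w=S\zeta\ne0$. By (\ref{symbol}), surjectivity can fail only if the form $S$ vanishes on $w^\perp\cap V^\perp$. In that case $S=w\otimes e+e\otimes w$, with $e,w$ independent because $S$ has rank at least two. Then $S\zeta=w$ forces $\langle w,\zeta\rangle=0$, which proves the claim.

Since $n>2$, the map $B^*B\mapsto\sT$ is a linear isomorphism of symmetric tensors, which sends $I$ to a negative multiple of $I$. So, by (\ref{XY}), a general linear form takes on $\Theta$ the value
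\begin{equation}\label{form}
\langle\Lambda,B^*B\rangle+y\langle S,D\rangle+\xi_0^{-1}\big[\langle X,(D-\tr D)\zeta\rangle+\langle Y,\zeta\rangle\langle S,D\rangle\big],
\end{equation}
with $\Lambda$ symmetric, $y\in\mathbb R$ and $X,Y\perp V$. It factors through $\pi$ exactly when $Y=0$. Suppose that it is nonnegative on all waves. We keep $p$ and the direction of $\zeta$ fixed, and let $\xi_0\to0$ from both sides. This gives
\begin{equation}\label{pole}
\langle X,(D-\tr D)\zeta\rangle+\langle Y,\zeta\rangle\langle S,D\rangle=0,\qquad D=p^2-p\zeta\otimes p\zeta,
\end{equation}
for every unit $\zeta$ with $S(\zeta,\zeta)\neq0$ and every $p$ satisfying the first two equations of (\ref{kernel}).

To prove (A), by the separation theorem, we assume also $Y=0$ and $\tr\Lambda\leq0$, and show that the form is zero.

\smallskip
{\em Step 1: $X=0$.} If $\lambda_i\neq0$, take $\zeta=e_i$ and any $p\neq0$ with $pe_i=0$ and $\langle S,p\rangle=0$. Then (\ref{pole}) gives $\langle X,e_i\rangle=0$. Hence $SX=0$. If $X\neq0$, put $u=X/|X|$ and take
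$$\zeta=(e_1+u)/\sqrt2,\qquad p=u\otimes e_{n-1}+e_{n-1}\otimes u .$$
Then $D=u\otimes u+\frac12e_{n-1}\otimes e_{n-1}$, and the left side of (\ref{pole}) is $-|X|/(2\sqrt2)$, a contradiction.

\smallskip
{\em Step 2: $\Lambda=0$.} Let $u\perp V$ be a unit vector with $S(u,u)=0$. If some $\lambda_i$ vanishes, we require $Su=0$. The space $E_u=(Su)^\perp$ contains $u$ and $V$, and the form $S$ is not zero on it, because $n-1\geq3$. For $p=u\otimes u$ and generic unit $\xi\in E_u$ we obtain a wave with $\langle S,D\rangle=0$ and $B^*B=\Pi u\otimes\Pi u$. So $\Lambda(\Pi u,\Pi u)\geq0$, and by continuity this holds for all unit $\xi\in E_u$. The lines $\mathbb R\,\Pi u$ are dense among the lines of $E_u$. Therefore $\Lambda\geq0$ on $E_u$.

If some $\lambda_i$ vanishes, $E_u$ is the whole space. If there are two eigenvalues of each sign, then $S$ has a null plane in $V^\perp$. This plane meets $(Se)^\perp$ nontrivially for every $e$, so the spaces $E_u$ cover the whole space. In both cases $\Lambda\geq0$, and so $\Lambda=0$.

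In the remaining case, up to a change of sign of $S$ which does not affect the spaces $E_u$, only $\lambda_{n-1}$ is negative. Then
$$|\lambda_{n-1}|^3=\sum_{i<n-1}\lambda_i^3<\Big(\sum_{i<n-1}\lambda_i\Big)^3,$$
so $\tr S>0$. Choose an orthonormal basis $f_1,\dots,f_n$ with $S(f_i,f_i)=\frac1n\tr S$. Every $e$ with $S(e,e)>0$ lies in some $E_u$, since $S$ is indefinite on $V^\perp\cap(Se)^\perp$. Thus the quadratic form $\Lambda$ is nonnegative near each $f_i$. As $\tr\Lambda\leq0$, each $f_i$ is a zero and a local minimum of it. Hence $\Lambda f_i=0$ for all $i$.

\smallskip
{\em Step 3: $y=0$.} We have $\lambda_1+\lambda_2>0$, since otherwise $\tr S^3\leq\lambda_{n-1}^3<0$. A wave with $\zeta$ parallel to $e_{n-1}$ and $p=e_1\otimes e_2+e_2\otimes e_1$ has $\langle S,D\rangle=\lambda_1+\lambda_2>0$. In the same way, the two lowest eigenvalues give a wave with $\langle S,D\rangle<0$. So $y=0$, and (A) is proved.

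\smallskip
For (B), let (\ref{form}) vanish on all waves. For distinct $i,j,k$, apply (\ref{pole}) with $\zeta=e_i$, first to $p=e_j\otimes e_k+e_k\otimes e_j$ and then to $p=\lambda_ke_j\otimes e_j-\lambda_je_k\otimes e_k$. We find
$$2X_i=(\lambda_j+\lambda_k)Y_i,\qquad(\lambda_j^2+\lambda_k^2)X_i=\lambda_j\lambda_k(\lambda_j+\lambda_k)Y_i .$$
Hence $(\lambda_j+\lambda_k)(\lambda_j-\lambda_k)^2Y_i=0$. So $Y=0$, and the form vanishes by (A). $\Box$

\section{Approximate solutions}

From now until the end of Section 6, we fix $n\geq4$, a nowhere vanishing field $V$, and a metric $g_0$ with $g_0(V,V)=1$. We write $g_0=\eta^2+\gamma_0$, where $\eta=g_0(V,\cdot)$ and $\gamma_0$ is a metric on $\Q$.

Our local model is $dt^2+\gamma(t)$ on $\mathbb R\times\mathbb R^{n-1}$, with the field $\partial_t$ and $b=d=0$. Here $A=S=\frac12\gamma^{-1}\dot\gamma$. The symmetries $y\mapsto y_0-y$ of $\mathbb R^{n-1}$ show that $\E_1=0$ and that $\E_2$ is a multiple of $dt$. Moreover,
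$$\E_2(\partial_t)=\dv(T\partial_t)-\langle T,S\rangle=-\tfrac12\partial_t\tr S^2-\tr S^3 .$$
So the model solves $\E=0$ exactly when
\begin{equation}\label{ode}
\partial_t\tr S^2+2\tr S^3=0 .
\end{equation}
We shall distribute quasi-periodic solutions of (\ref{ode}) over $M$.

\medskip\noindent{\bf a) Charts and norms}

\noindent
Cover $M$ by the interiors of finitely many compact sets, each contained in a flow box of $V$. For large $R$, take the cubes of the coordinate grid of mesh $R^{-1/2}$ which meet such a set. Dilate them by $3/2$ about their centres, and sort them by parity into $2^n$ classes of disjoint cubes. The unions of the classes are open sets $U_1,\dots,U_m$, with $m$ independent of $R$. Each $U_j$ lies in a compact subset $K_j$ of a flow box, and $K_j$ is independent of $R$.

On each cube, make a linear change of coordinates which preserves $V$ and makes $g_0$ Euclidean at the centre. Then multiply the coordinates by $R$. In the resulting coordinates $(t_j,y_j)$ on $U_j$, the field $V_R=V/R$ and the form $\eta_R=R\eta$ satisfy
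\begin{equation}\label{charts}
V_R=\partial_{t_j},\qquad \eta_R=dt_j+O(R^{-1/2}),\qquad R^2g_0=dt_j^2+|dy_j|^2+O(R^{-1/2})
\end{equation}
in every $C^k$ norm. The changes of coordinates have derivatives bounded independently of $R$. Choose $\chi_j,s_j\in C_c^\infty(U_j,[0,1])$ with $\sum\chi_j^2=1$ and $s_j=1$ on $\supp\chi_j$, whose derivatives of positive order are $O(R^{-1/2})$.

\begin{Conv}
Until the end of Section 6, $\E$ refers to the data $(V_R,b/R,d/R^2)$. We denote by $\|u\|_k$ the largest $C^k$ norm of the components of $u$ in the above charts. Constants never depend on $R$.
\end{Conv}

Let $\varphi$ be a Schwartz function on $\mathbb R^n$ whose Fourier transform equals $1$ near $0$, and let $\varphi_\mu=\mu^n\varphi(\mu\,\cdot)$, $\mu\geq1$. Put $\mathcal S_\mu u=\sum\chi_j\,\varphi_\mu*(\chi_ju)$, computed componentwise on each cube. This preserves the condition $u(V,V)=0$. The usual Euclidean estimates give, for $k\leq l$,
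\begin{equation}\label{smooth}
\begin{gathered}
\|\mathcal S_\mu u\|_l\leq C\mu^{l-k}\|u\|_k,\qquad\|u-\mathcal S_\mu u\|_k\leq C\mu^{k-l}\|u\|_l,\\
\|u\|_k^2\leq C\|u\|_0\|u\|_{2k}.
\end{gathered}
\end{equation}

\medskip\noindent{\bf b) Quasi-periodic solutions}

\noindent
Let $\mathcal P$ be the compact set of all $\bp=(x,s)\in M\times[0,1]^m$ such that $\max_js_j=1$, and $s_j=0$ whenever $x\notin K_j$. Fix a Diophantine vector $\omega\in\mathbb R^m$, and put $\partial=\sum\omega_j\partial_{\theta_j}$ on the torus $\mathbb T^m$. A bar will denote the average over $\mathbb T^m$. By Fourier series, $\partial$ is invertible on smooth functions of average zero. Its inverse preserves smooth dependence on parameters, and independence of any $\theta_j$.

\begin{Lem}\label{cell}
For every $\varepsilon>0$ there is a smooth family $\Gamma(\bp,\theta)$ of inner products on $\Q_x$, defined for $\bp=(x,s)$ near $\mathcal P$ and $\theta\in\mathbb T^m$, such that:
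\begin{itemize}
\item[(i)] $|\Gamma-\gamma_0|<\varepsilon$, and $\Gamma$ is independent of $\theta_j$ where $s_j<1/4$;
\item[(ii)] $S=\frac12\Gamma^{-1}\partial\Gamma$ satisfies $\partial\tr S^2+2\tr S^3=0$;
\item[(iii)] $S$ satisfies {\rm(A)} everywhere, and {\rm(B)} somewhere on each torus $\{\bp\}\times\mathbb T^m$.
\end{itemize}
\end{Lem}

\noindent{\bf Proof.} Let $\Sigma_x$ be the set of $\gamma_0$-symmetric endomorphisms $U$ of $\Q_x$ with $|U|=1$ and $\tr U^3=0$. For a traceless unit $W$, the function $c\mapsto\tr(W+cI)^3$ has positive derivative, and so a unique zero $c(W)$. Hence $\varpi(W)=(W+c(W)I)/|W+c(W)I|$ is a smooth odd map from the traceless unit sphere onto $\Sigma_x$. The image $\mathfrak m$ of the uniform probability measure has full support and barycentre zero.

The bundle of traceless symmetric endomorphisms has rank $l=\frac12n(n-1)-1>n$. So it has a unit section $W_0$. Choose a smooth contractible loop in $SO(l)$ whose distribution is weakly close to the Haar measure. For instance, let a path stop for suitable times at the points of a fine net, and then retrace it. Let $O(s,\cdot)$ be a smooth family of loops, equal to the identity for $s\leq1/4$ and to this loop for $s\geq3/4$. Let $O_j$ act as $O(s_j,\theta_j)$ in an orthonormal trivialization near $K_j$, and as the identity elsewhere. Then
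$$U(\bp,\theta)=\varpi\big(O_1\cdots O_mW_0(x)\big)$$
is smooth for $\bp$ near $\mathcal P$. For each such $\bp$, some $s_j$ exceeds $3/4$. Averaging first in that $\theta_j$, we see that the distribution of $U(\bp,\cdot)$ is as close to $\mathfrak m$ as we wish, uniformly in $\bp$.

For small $r\in\mathbb R$ and $\tau>0$, put
$$U_r=U-\overline U+r\big(U^2-\overline{U^2}\big),\qquad\hat\Gamma=\gamma_0\big(\exp(2\tau\partial^{-1}U_r)\,\cdot,\cdot\big),\qquad\hat S=\tfrac12\hat\Gamma^{-1}\partial\hat\Gamma .$$
As $\tau\to0$, we have $\hat\Gamma\to\gamma_0$ and $\hat S/\tau\to U_r$ smoothly. Let $\Psi(S)=\tr S^3/\tr S^2$. Choosing first the loop and then $\tau$, we can make $r\mapsto\overline{\Psi(\hat S/\tau)}$ arbitrarily $C^1$-close, on a fixed interval about $0$ and uniformly in $\bp$, to
$$f_0(r)=\int\Psi\big(U+r(U^2-U_2)\big)\,d\mathfrak m(U),\qquad U_2=\int U^2\,d\mathfrak m .$$
Now $f_0(0)=0$ and $f_0'(0)=3\int|U^2-U_2|^2d\mathfrak m>0$, since $U^2$ is not constant on $\Sigma_x$. Hence there is a unique small $r=r(\bp)$ with
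$$\overline{\Psi(\hat S)}=0 .$$
It is smooth in $\bp$, and can be made arbitrarily small. Then $\hat S/\tau$ is uniformly close to $U$, whose values come close to every point of $\Sigma_x$. By Lemma \ref{alg} and openness, $\hat\Gamma$ satisfies (i) and (iii).

We obtain (ii) by a change of time. Let
$$w=c(\bp)\,(\tr\hat S^2)^{-1/2}\exp\big(-\partial^{-1}\Psi(\hat S)\big),$$
with $c(\bp)>0$ chosen so that $\overline{1/w}=1$. Then $S=w\hat S$ satisfies $w\,\partial\tr S^2=-2\tr S^3$. The map
$$\theta\longmapsto\theta+\partial^{-1}(1/w-1)\,\omega$$
has Jacobian $1/w$ and degree one, so it is a diffeomorphism of $\mathbb T^m$. It carries $w\partial$ to $\partial$, and it commutes with translations in $\theta_j$ where $s_j<1/4$. We take for $\Gamma$ the composition of $\hat\Gamma$ with its inverse. $\Box$

\bigskip
Fix $\varepsilon$ and $\Gamma$. Put $\bp(x)=(x,s_1(x),\dots,s_m(x))$, and $\theta_j(x)=\omega_jt_j(x)$ on $U_j$. By (i),
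$$g_R=\eta_R^2+R^2\,\Gamma(\bp(x),\theta(x))$$
is a well defined smooth metric on $M$, and $V_R$ is a unit field for it. The derivatives of $\bp(x)$ are $O(R^{-1/2})$, and $d\theta_j=\omega_j\eta_R+O(R^{-1/2})$ by (\ref{charts}). So, at each point, the derivatives of $g_R$ up to any fixed order differ by $O(R^{-1/2})$ from those of a model solving (\ref{ode}). Therefore
\begin{equation}\label{approx}
\|g_R\|_k+\|g_R^{-1}\|_k\leq C_k,\qquad\|\E(g_R)\|_0\leq CR^{-1/2}.
\end{equation}

In the chart $U_j$, the jet of a metric $g$ is a function $z_j[g]$ whose values are triples of two matrices and a number. We call a triple {\em split} if it has the form $(1\oplus\gamma,0\oplus S,0)$ with $S$ symmetric for $\gamma$. Let $z_j^0$ be the split triple given by $R^2\Gamma$ and $S$ at $(\bp(x),\theta(x))$. Its derivatives are bounded, and its values lie in a compact set $\mathcal Z$ of split triples satisfying (A), which is independent of $R$. For $g$ close to $g_R$ in $\|\cdot\|_3$, we have
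\begin{equation}\label{near}
\|z_j[g]-z^0_j\|_{C^2(U_j)}\leq C\big(\|g-g_R\|_3+R^{-1/2}\big).
\end{equation}

\section{The averaged equation}

The reflection $\iota(t,y)=(t,-y)$ acts on jets and on waves, and it fixes split jets. Let $z_*\in\mathcal Z$. By (A), there are finitely many waves $(\xi_a,H_a)$ whose vectors $\pi\Theta$ span, and have $(-g,0,0)$ as a combination with positive coefficients $c_a^*$. Both properties survive the addition of further waves. So we may assume that the family and the coefficients are $\iota$-invariant. If $z_*$ satisfies (B), we may also assume that the vectors $\Theta$ span.

For $z$ in a small closed ball about $z_*$, the maps $\sigma_z(\xi_a)$ remain onto. Let $H_a(z)$ be the orthogonal projection of $H_a$ on $\ker\sigma_z(\xi_a)$, and put $\Theta_zc=\sum c_a\Theta_z(\xi_a,H_a(z))$. Let $\sR_z$ be the right inverse of least norm of $\pi\Theta_z$, and put
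$$c^0(z)=c^*+\sR_z\big((-g,0,0)-\pi\Theta_zc^*\big).$$
The entries of $c^0(z)$ are positive if the ball is small. We use the standard inner products on components, so these constructions commute with $\iota$. If $z_*$ satisfies (B), we call the ball {\em good}, and choose a smooth family of linear maps $\sR'_z$ with $\Theta_z\sR_z'\sY=(0,0,\sY)$. Otherwise we put $\sR'_z=0$.

By Lemma \ref{cell} (iii) and compactness, there is a continuous function $\kappa_0$ of the eigenvalues of $S$, with values in $[0,1]$ and support where (B) holds, which does not vanish identically on any torus $\{\bp\}\times\mathbb T^m$, $\bp\in\mathcal P$. Since the flow of $\partial$ is minimal, compactness gives a number $t_0$ such that
\begin{equation}\label{visit}
\int_0^{t_0}\kappa_0\big(S(\bp,\theta-t\omega)\big)\,dt\geq2\qquad\text{on }\mathcal P\times\mathbb T^m .
\end{equation}
We take the balls which are not good so small that $\kappa_0$ vanishes on their intersection with $\mathcal Z$.

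Choose finitely many balls, and smooth functions $\psi_l$ supported in their interiors, with $\sum\psi_l^2=1$ on $\mathcal Z$. The functions $\rho_{jl}=\chi_j\,\psi_l(z^0_j)$ have bounded derivatives, and $\sum\rho_{jl}^2=1$. Let $\kappa$ be the part of this sum coming from good balls. Then $\kappa\geq\kappa_0(S)$.

Given $\mu\geq1$ and constants $\mathsf C_k$, we consider metrics $g$ such that
\begin{equation}\label{class}
g(V_R,V_R)=1,\qquad\|g-g_R\|_3\leq\varepsilon_0,\qquad\|g\|_{k+3}\leq\mathsf C_k\mu^k\quad(k\geq0).
\end{equation}
By (\ref{near}), if $\varepsilon_0$ is small and $R$ is large, then $z_j[g]$ lies in the $l$-th ball on $\supp\rho_{jl}$. So all the above objects can be evaluated at $z_j[g]$.

From now on, the index $a=1,2,\dots$ runs over the finitely many triples (chart, ball, wave). We denote by $\rho_a$ the corresponding $\rho_{jl}$, by $H_a$ the tensor $H_a(z_j[g])$, and by $\phi_a$ the linear function of $(t_j,y_j)$ with differential $\xi_a$. A function $c_a$ need only be defined near $\supp\rho_a$, and its norms are taken on that support. For $c=(c_a)$, we put
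$$\Theta c=\sum_a\rho_a^2c_a\,\Theta(\xi_a,H_a)=(\sT,\sX,\sY),\qquad\mathcal Mc=(\sX,\ \dv\sT+\sY).$$
The linear operator $\mathcal M$ describes the averaged effect on $\E$ of waves with squared amplitudes $\rho_a^2c_a$.

\begin{Conv}
We write $u=\Oo(s)$ if $\|u\|_k\leq C_k\,s\,\mu^k$ for all $k$. The constants may depend on the sequence $(\mathsf C_k)$, but not on $R$, $\mu$, $s$ or $g$.
\end{Conv}

\begin{Pro}\label{mean}
There are $\varepsilon_0,R_0,c_*>0$, independent of $(\mathsf C_k)$, such that the following holds for $R\geq R_0$ and $g$ as in {\rm(\ref{class})}.
\begin{itemize}
\item[(i)] $\mathcal M$ has a linear right inverse $\mathcal R$, and $e=\Oo(s)$ implies $\mathcal Re=\Oo(\mu s)$.
\item[(ii)] There is $c=\Oo(1)$ with $\mathcal Mc=0$ and $c_a\geq c_*$ for all $a$.
\end{itemize}
\end{Pro}

\noindent{\bf Proof.} Collecting the local maps $\sR_z$, $\sR'_z$ and $c^0(z)$, we obtain
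\begin{gather*}
\Theta\sR(\sT,\sX,f)=\big(\sT,\ \sX,\ f\eta'+\ell(\sT,\sX)\big),\\
\Theta\sR'\sY=(0,0,\kappa\sY),\qquad\Theta c^0=(-g,0,q),
\end{gather*}
where $\eta',q$ are one-forms and $\ell$ is a linear bundle map. At a split jet, the local contributions to $\eta'$ and $q$ are $\iota$-invariant, and so they are multiples of $dt_j$. Their values on $V_R$ are $1$ and $0$. Hence (\ref{charts}) and (\ref{near}) give
\begin{equation}\label{small}
\|\eta'-\eta_R\|_1+\|q\|_1\leq C(\varepsilon_0+R^{-1/2}).
\end{equation}
Let $V'$ be the vector field $g$-dual to $\eta'$, and $\Phi_t$ its flow. Along an orbit of duration $t_0$, the parameter $\bp$ varies by $O(R^{-1/2})$. Each $\theta_j$ on which $S$ depends varies at the rate $\omega_j+O(\varepsilon_0+R^{-1/2})$. So, for small $\varepsilon_0$ and large $R$, (\ref{visit}) gives
$$\tau(x,t_0)\geq1,\qquad\text{where}\quad\tau(x,t)=\int_0^t\kappa(\Phi_{-t'}x)\,dt' .$$

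Given $e=(e_1,e_2)$, we look for one-forms $Z,\sY$ such that
\begin{equation}\label{Re}
\mathcal Re=\sR\big(\eta'\otimes Z+Z\otimes\eta',\ e_1,\ -\dv Z\big)+\sR'\sY
\end{equation}
solves $\mathcal M\mathcal Re=e$. The first component of this equation holds by construction. For the second one, note that
$$\dv(\eta'\otimes Z+Z\otimes\eta')=\nabla_{V'}Z+(\dv V')Z+\nabla_Z\eta'+(\dv Z)\eta' .$$
The last term is cancelled by the third argument of $\sR$. What remains is an ordinary differential equation along $V'$:
\begin{equation}\label{transport}
\nabla_{V'}Z+\mathsf KZ+\kappa\sY=\tilde e,
\end{equation}
where $\tilde e=e_2-\ell(0,e_1)$ and $\mathsf KZ=(\dv V')Z+\nabla_Z\eta'+\ell(\eta'\otimes Z+Z\otimes\eta',0)$.

Let $\mathsf U(x,t)$ be the propagator of $\nabla_{V'}+\mathsf K$ from $\Phi_{-t}x$ to $x$. Choose a smooth function $\psi$ with $\psi(0)=1$ and $\psi=0$ on $[1,\infty)$, and put
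\begin{align*}
Z(x)&=\int_0^{t_0}\psi(\tau(x,t))\,\mathsf U(x,t)\,\tilde e(\Phi_{-t}x)\,dt,\\
\sY(x)&=-\int_0^{t_0}\psi'(\tau(x,t))\,\mathsf U(x,t)\,\tilde e(\Phi_{-t}x)\,dt .
\end{align*}
Along an orbit, the first formula reads $Z(t)=\int_{-\infty}^t\psi(\int_r^t\kappa)\,\mathsf U_{r\to t}\,\tilde e(r)\,dr$. Differentiation in $t$ gives (\ref{transport}).

By (\ref{class}), we have $\|V'\|_{k+1}+\|\mathsf K\|_{k+1}\leq C_k\mu^k$. Since $t_0$ is fixed, Gronwall's inequality bounds the derivatives of order $k+1$ of $\Phi_{-t}$ and $\mathsf U$ by $C_k\mu^k$. Formula (\ref{Re}) involves one derivative of $Z$. Therefore
\begin{equation}\label{Rest}
\|e\|_{k+1}\leq C_k\,s\,\mu^k\ \text{ for all }k\quad\Longrightarrow\quad\mathcal Re=\Oo(s),
\end{equation}
which proves (i). In the same way $\|\mathcal Re\|_0\leq C\|e\|_1$, where $C$ involves only the bound on $\|g\|_3$.

Since $\dv g=0$, we have $\mathcal Mc^0=(0,q)$. So $c=c^0-\mathcal R(0,q)$ satisfies $\mathcal Mc=0$. As $\|q\|_{k+1}\leq C_k\mu^k$, (\ref{Rest}) gives $c=\Oo(1)$. The entries of $c^0$ have a fixed lower bound $2c_*>0$. By (\ref{small}), we have $\|\mathcal R(0,q)\|_0\leq c_*$ for small $\varepsilon_0$ and large $R$. $\Box$

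\section{From approximate to exact solutions}

The next result reduces the error to an arbitrary negative power of the frequency. The frequency need not grow when the amplitude $\delta$ decreases, and this is why the final metric will be smooth.

\begin{Pro}\label{step}
Given $N\geq2$ and $(\mathsf C_k)$, there are constants $\mu_0$ and $C_k$ with the following property. Let $R\geq R_0$, $\mu\geq\mu_0$, $\nu=\mu^4$ and $0<\delta\leq1/\nu$. Suppose that $g$ satisfies {\rm(\ref{class})} and
$$\|\E(g)\|_k\leq\mathsf C_k\,\delta^2\nu^{-1}\mu^k\qquad(k\geq0).$$
Then there is a symmetric tensor $h$ with $h(V,V)=0$ such that
$$\|h\|_k\leq C_k\,\delta\,\nu^{k-1}\quad(k\geq0),\qquad\|\E(g+h)\|_0\leq\nu^{-N}.$$
\end{Pro}

\noindent{\bf Proof.} {\em Oscillating sums.} Let $L$ be a large constant, fixed below. For an integer vector $\mathbf k=(k_a)$, put $\phi_{\mathbf k}=\sum k_aL^a\phi_a$. We consider finite formal sums
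$$u=\sum_{\mathbf k}u_{\mathbf k}\,e^{i\nu\phi_{\mathbf k}},\qquad\supp u_{\mathbf k}\subset\bigcap_{k_a\neq0}\supp\rho_a ,$$
where $u_{-\mathbf k}$ is the complex conjugate of $u_{\mathbf k}$. They define real smooth tensors on $M$, and are closed under products and differentiation. We call $[u]=u_{\mathbf 0}$ the {\em mean} of $u$, and $u-[u]$ its {\em oscillating part}. The notation $\Oo$ is applied to each coefficient, with constants which may also depend on $N$ and $L$. If $u=\Oo(s)$, then $\nabla u=\Oo(\nu s)$, whereas $[\nabla u]=\Oo(\mu s)$. Moreover,
\begin{equation}\label{lin}
(\mathcal Lu)_{\mathbf k}=-\nu^2\sigma(d\phi_{\mathbf k})u_{\mathbf k}+\Oo(\nu\mu s).
\end{equation}

Let $\hat\E(h)$ be the right side of (\ref{expand}), with $F$ and $\tilde F$ replaced by their Taylor polynomials of degree $N$ in the undifferentiated $h$. It takes oscillating sums to oscillating sums. We shall apply it a number of times which depends only on $N$. So all the vectors $\mathbf k$ which occur are bounded in terms of $N$, independently of $L$.

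If $\mathbf k\neq0$ is such a vector, and $a$ is the largest index with $k_a\neq0$, then
$$d\phi_{\mathbf k}=k_aL^a\big(\xi_a+O(1/L)\big).$$
We fix $L$ so large that all these $\sigma(d\phi_{\mathbf k})$ are uniformly onto on the corresponding supports. They have right inverses $\sigma_{\mathbf k}^{-1}=\sigma_{-\mathbf k}^{-1}=\Oo(1)$.

\smallskip
{\em The ansatz.} We take $h=h(c)+w$, where
$$h(c)=\delta\sum_a\frac{\rho_a\sqrt{2c_a}}{\nu L^a}\,H_a\sin(\nu L^a\phi_a)$$
and
\begin{equation}\label{adm}
c=\Oo(1),\qquad c_a\geq c_*/2,\qquad w=\Oo(\delta\nu^{-1}\mu^{-3}),\qquad[w]=0 .
\end{equation}
Then $h=\Oo(\delta/\nu)$, $[\mathcal Lh]=0$, and
\begin{equation}\label{grad}
\nabla h=\delta\sum_a\rho_a\sqrt{2c_a}\;\xi_a\otimes H_a\cos(\nu L^a\phi_a)+\Oo(\delta\mu^{-3}).
\end{equation}
We record the effect of two kinds of change within the class (\ref{adm}). In both, $s\leq1$.

\smallskip
(a) If $h$ changes by $\Oo(\delta s/\nu)$, then $F$ and $\tilde F$ change by $\Oo(\delta^2s)$. So the nonlinear part of $\hat\E$ changes by $\Oo(\nu\delta^2s)$, which is $\Oo(\delta s)$, and its mean changes by $\Oo(\mu\delta^2s)$.

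\smallskip
(b) If $c$ changes by $c'=\Oo(s)$, then the oscillating part of $\hat\E$ changes by $\Oo(\delta\mu s)$, and its mean changes by
$$\delta^2\mathcal Mc'+\Oo(\delta^2\mu^{-2}s).$$
The first assertion follows from (a), (\ref{lin}) and $\sigma(\xi_a)H_a=0$. For the second one, insert the main term of (\ref{grad}) in the terms of $F$ and $\tilde F$ which are quadratic in $\nabla h$ and free of $h$. Products of different waves have mean zero, and $[2\cos^2]=1$. By (\ref{quad}), the resulting contribution to $[\hat\E]$ is exactly $\delta^2\mathcal Mc$. The remainder in (\ref{grad}) changes by $\Oo(\delta\mu^{-3}s)$, and every other term of $F$ and $\tilde F$ gains a factor $1/\nu$ or $\delta$. So the rest of $[F]$ and $[\tilde F]$ changes by $\Oo(\delta^2\mu^{-3}s)$. The divergence of a mean costs only a factor $\mu$, and (b) follows.

\smallskip
{\em The corrections.} Consider the property
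\begin{equation}\label{state}
\hat\E-[\hat\E]=\Oo(\delta\nu s),\qquad[\hat\E]=\Oo(\delta^2\mu s).
\end{equation}
We start from $w=0$ and the $c$ of Proposition \ref{mean} (ii). The computation made in (b) shows that the oscillating part is $\Oo(\delta\mu)$, and that the mean is $\E(g)+\Oo(\delta^2\mu^{-2})$. So (\ref{state}) holds with $s=\mu^{-3}$.

Suppose that (\ref{state}) holds for some $s\leq\mu^{-3}$. First add to $w$ the sum with coefficients $\nu^{-2}\sigma_{\mathbf k}^{-1}\hat\E_{\mathbf k}$, $\mathbf k\neq0$, which is $\Oo(\delta s/\nu)$. By (\ref{lin}) and (a), the oscillating part becomes $\Oo(\delta\mu s)$, and the mean remains $\Oo(\delta^2\mu s)$. Next, using this new mean, add to $c$
$$c'=-\delta^{-2}\mathcal R[\hat\E]=\Oo(\mu^2s).$$
By (b), the oscillating part is now $\Oo(\delta\mu^3s)$ and the mean is $\Oo(\delta^2s)$. This is (\ref{state}) with $s/\mu$ in place of $s$.

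We repeat this $4N$ times. Every $c'$ is $\Oo(1/\mu)$, so (\ref{adm}) persists for large $\mu$. At the end, $\|\hat\E(h)\|_0\leq C\mu^{-3}\nu^{-N}$. Since $h=\Oo(\delta/\nu)$, we have $\|h\|_k\leq C_k\delta\nu^{k-1}$. In particular $\|h\|_0\leq C\nu^{-2}$ and $\|h\|_2\leq C$. So the Taylor remainder $J\E(g+h)-\hat\E(h)$ is bounded by $C\nu^{-2N}$, and the conclusion follows for large $\mu$. $\Box$

\bigskip
We can now prove our main result.

\begin{Th}\label{main}
Let $M$ be a closed manifold of dimension $n\geq4$, and $V$ a nowhere vanishing vector field on $M$. Fix the six functions defining a Riemannian $g$-natural metric $G$, for instance the Sasaki metric. Then every Riemannian metric $g_0$ with $g_0(V,V)=1$ is a uniform limit of smooth metrics $g$ such that $g(V,V)=1$ and
$$V:(M,g)\longrightarrow(T_1M,G)$$
is a harmonic map.
\end{Th}

\noindent{\bf Proof.} Let $\varepsilon>0$, and construct $g_R$ as in Section 4, with $R\geq R_0$. We consider symmetric tensors $u$ with $u(V,V)=0$, and the property
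$$\mathcal H(\lambda,N):\qquad\|u\|_N\leq\lambda^N,\qquad\|\E(g_R+u)\|_0\leq\lambda^{-N}.$$

{\em Claim.} For each $N\geq120$ there is a number $\lambda(N)$, independent of $R$, with the following property. If $\lambda\geq\lambda(N)$, $\|u\|_3\leq\varepsilon_0/2$, and $u$ satisfies $\mathcal H(\lambda,N)$, then there is $u'$ satisfying both $\mathcal H(\lambda^8,N)$ and $\mathcal H(\lambda^8,N+1)$, with
\begin{equation}\label{cauchy}
\|u'-u\|_k\leq1/\lambda\qquad\text{for }k\leq N/40 .
\end{equation}

To prove it, put $\mu=\lambda^2$, $\nu=\lambda^8$, $\delta=\lambda^{-N/5}$ and $g=g_R+\mathcal S_\mu u$. By (\ref{smooth}), we have $\|u-\mathcal S_\mu u\|_k\leq C\lambda^{2k-N}$ for $k\leq N$. So, for large $\lambda$, the metric $g$ satisfies (\ref{class}), and
$$\|\E(g)\|_0\leq C\lambda^{4-N},\qquad\|\E(g)\|_{2k}\leq C_k\mu^{2k}.$$
By interpolation,
$$\|\E(g)\|_k\leq C_k\lambda^{2-N/2}\mu^k\leq C_k\,\delta^2\nu^{-1}\mu^k ,$$
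where the constants depend only on $k$ and $N$. Proposition \ref{step}, with $N+1$ in place of $N$, provides a tensor $h$. We put $u'=\mathcal S_\mu u+h$. Then $\|\E(g_R+u')\|_0\leq\nu^{-N-1}$. For $k=N,N+1$ and large $\lambda$, we have
$$\|u'\|_k\leq C\mu^k+C\delta\nu^{k-1}\leq\nu^k .$$
Finally, $\|u'-u\|_k\leq C\lambda^{2k-N}+C\lambda^{8k-8-N/5}$, which gives (\ref{cauchy}). The claim is proved.

\smallskip
Choose $\lambda_0\geq\lambda(120)$ so large that the sequence $\lambda_{i+1}=\lambda_i^8$ satisfies
$$\sum_i1/\lambda_i\leq\min(\varepsilon,\varepsilon_0/2).$$
Then, by (\ref{approx}), choose $R$ so large that $u_0=0$ satisfies $\mathcal H(\lambda_0,N_0)$ with $N_0=120$. We apply the claim repeatedly. We take $N_{i+1}=N_i+1$ if $\lambda_{i+1}\geq\lambda(N_i+1)$, and $N_{i+1}=N_i$ otherwise. Thus $\lambda_i\geq\lambda(N_i)$ at every stage, and (\ref{cauchy}) keeps $\|u_i\|_3\leq\varepsilon_0/2$.

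Since $\lambda_i\to\infty$, we have $N_i\to\infty$. By (\ref{cauchy}), the sequence $u_i$ converges in every $C^k$ to a smooth tensor $u$, with $\|u\|_0\leq\varepsilon$ and $\E(g_R+u)=0$. By (\ref{scale}) and Proposition \ref{eqs}, $V$ is a unit field and a harmonic map for $g=R^{-2}(g_R+u)$. By Lemma \ref{cell} (i) and (\ref{charts}), $|g-g_0|_{g_0}\leq C\varepsilon$, where $C$ depends only on $n$. $\Box$

\section{Applications}

By Hopf's theorem, a closed connected manifold has a nowhere vanishing vector field if and only if its Euler characteristic is zero. So Theorem \ref{main} gives the following

\begin{Cor}\label{euler}
Let $n\geq4$, and fix the functions defining $G$. There exist a metric $g$ on $M$ and a unit vector field defining a harmonic map $(M,g)\to(T_1M,G)$ if and only if $\chi(M)=0$. In particular, they exist on every closed manifold of odd dimension $n\geq5$.
\end{Cor}

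If we only ask for a harmonic unit vector field, the construction is simpler, and it includes dimension three.

\begin{Th}\label{sections}
Let $V$ be a nowhere vanishing vector field on a closed manifold of dimension $n\geq3$. Every metric $g_0$ with $g_0(V,V)=1$ is a uniform limit of smooth metrics for which $V$ is a harmonic unit vector field.
\end{Th}

\noindent{\bf Proof.} We discard $\E_2$, $\sT$ and $\sY$, and take $g_R=R^2g_0$. Then (\ref{approx}) and (\ref{near}) hold for $\E_1$, with $\mathcal Z=\{(I,0,0)\}$. By (\ref{symbol}), the symbol $H\mapsto B\xi$ is onto whenever $\xi_0\neq0$. Since $n\geq3$, there is a unit vector $u$ orthogonal to $V$ and $\zeta$. The wave with $p=u\otimes u$ and $v=0$ has $\sX=-\zeta/\xi_0$, which is an arbitrary vector of $V^\perp$.

So there are finitely many waves whose vectors $\sX$ span, and have $0$ as a combination with positive coefficients. We define $\sR$ and $c^0$ from them as in Section 5. The operator $\mathcal Mc=\sum\rho_a^2c_a\sX_a$ is now algebraic, and Proposition \ref{mean} holds with $\mathcal R=\sR$ and $c=c^0$. Section 6 then applies without change. $\Box$

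\bigskip
We now turn to the target $(TM,G)$, which is the setting of \cite{ACP}. On the torus $\mathbb R^n/2\pi\mathbb Z^n$, consider the fields
$$V_c=\partial_1+c\,(\sin x_2)\,\partial_2,\qquad c>0 .$$
Along a closed orbit contained in $\{x_2=0\}$, the flow at time $2\pi$ multiplies both $\partial_2$ and the volume by $e^{2\pi c}$. Hence, for every metric, $\max|\nabla V_c|\geq c$ and $\dv V_c\not\equiv0$.

On the other hand, if $k_1\neq0$, then (\ref{scalar}) bounds $|\nabla V|$ in terms of $n,k_1,k_2,k_3$. If $k_1=0\neq k_2$, it makes $\dv V$ constant, and hence zero. If $k_1=k_2=0\neq k_3$, it has no solution. So, unless $k_1=k_2=k_3=0$, the field $V_c$ with $c$ large satisfies (\ref{scalar}) for no metric. Together with Proposition \ref{eqs} and Theorems \ref{main} and \ref{sections}, this proves the following

\begin{Th}\label{TM}
Let $n\geq4$, and fix the functions defining a Riemannian $g$-natural metric $G$. The following assertions are equivalent:
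\begin{itemize}
\item[(i)] every nowhere vanishing vector field on a closed $n$-manifold is, for some metric $g$, a unit field defining a harmonic map $(M,g)\to(TM,G)$;
\item[(ii)] every such field is, for some $g$, a unit field which is critical for the energy among all vector fields;
\item[(iii)] at $t=1$, we have
$$\alpha_1+\alpha_1'=0,\qquad2\alpha_2'=\beta_2,\qquad\big[n(\alpha_1+\alpha_3)+t(\beta_1+\beta_3)\big]'=0 .$$
\end{itemize}
Assertions (ii) and (iii) are also equivalent for $n=3$.
\end{Th}

\begin{Rk}
Condition (iii) holds when $\alpha_1=e^{-t}$, $\alpha_3=1-e^{-t}$, and the other functions vanish. This metric appears in \cite[Section 7]{ACP} in connection with Reeb vector fields.
\end{Rk}

\begin{Rk}
On the round sphere $S^{2m+1}$, a unit vector field defining a harmonic map into $(T_1S^{2m+1},g^s)$ must generate a volume preserving flow along great circles. Han and Yim \cite{HY} conjectured that it is a Hopf vector field. Our results do not decide this conjecture, which concerns a fixed metric. They show that, for $m\geq2$, {\em every} unit vector field on $S^{2m+1}$ becomes a harmonic map after a uniformly small change of the round metric.
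\end{Rk}

\begin{Rk}
Theorems \ref{main} and \ref{sections} are false for $n=2$. On an oriented surface, $\E_1=0$ says that the connection form of $V$ is coclosed. This condition is conformally invariant, $V$ being renormalized (cf. \cite{Wi}). Suppose that it holds for $V_c$ on the two-torus, and pass to a conformal flat metric. The angle between $V_c$ and a parallel field is harmonic. It has no periods along the closed orbit $x_2=0$ and the closed transversal $x_1=0$, so it is constant. The orbits would then be parallel geodesics, whereas $V_c$ has an isolated closed orbit.

The system $\E(g)=0$ has $2n-1$ equations and $\frac12n(n+1)-1$ unknowns. So Theorem \ref{main} covers exactly the dimensions in which it is underdetermined. For $n=3$ the system is determined, and we do not know whether Theorem \ref{main} holds.
\end{Rk}

\end{document}
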